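\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proofof}[1]{\bigskip\centerline{Proof of Theorem #1:}\medskip}

\begin{document}

\title{Sharp criteria of compatibility \\ for Poisson brackets of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Two nondegenerate Poisson brackets of hydrodynamic type are compatible exactly when all metrics of their pencil are flat and the operator relating the two metrics has zero Nijenhuis tensor. We determine when either condition can be omitted:

\medskip

\noindent --- five flat positive definite metrics in the pencil force compatibility, while four do not;

\medskip

\noindent --- we list all algebraic types for which flatness of the pencil implies compatibility, answering a question of Mokhov;

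\medskip

\noindent --- the Nijenhuis condition alone suffices precisely for the types with one Jordan block per eigenvalue.
\end{abstract}

\section{Introduction}

A Poisson bracket of hydrodynamic type is given by an operator
$$
A^{ij}=g^{ij}\frac{d}{dx}+b^{ij}_ku^k_x
$$
whose coefficients are smooth real functions of $u^1,\dots,u^n$. We assume $\det g^{ij}\ne0$. By the theorem of Dubrovin and Novikov \cite{DN}, $A$ is Hamiltonian exactly when $g$ is a flat metric and $b^{ij}_k=-g^{is}\Gamma^j_{sk}$, where $\Gamma$ is its Levi-Civita connection. A second such operator $\tilde A$, with flat metric $\tilde g$, is compatible with $A$ if $\tilde A+\lambda A$ is Hamiltonian for every $\lambda$. Put
$$
G_\lambda^{ij}=\tilde g^{ij}+\lambda g^{ij},\qquad r^i_j=\tilde g^{is}g_{sj},
$$
$$
N(x,y)=[rx,ry]-r[rx,y]-r[x,ry]+r^2[x,y],
$$
where from now on $x,y$ denote vector fields. Consider two conditions:

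\medskip

(N) \ the Nijenhuis tensor $N$ vanishes;

(F) \ every metric $G_\lambda$ is flat wherever it is nondegenerate.

\medskip

\noindent Following the work of Dubrovin \cite{D}, Ferapontov \cite[Theorem 1]{F} proved that compatibility is equivalent to (N) together with the second order system
\begin{equation}
\nabla^i\nabla^j\tilde g^{kl}+\nabla^k\nabla^l\tilde g^{ij}=
\nabla^i\nabla^k\tilde g^{jl}+\nabla^j\nabla^l\tilde g^{ik},
\label{second}
\end{equation}
where $\nabla$ is the connection of $g$. Mokhov \cite[Theorem 3.1]{M1} showed that (N) holds if and only if $\tilde b^{ij}_k+\lambda b^{ij}_k$ corresponds to the Levi-Civita connection of $G_\lambda$ for all $\lambda$. Hence
\begin{equation}
\mbox{compatibility}\iff \mbox{(N) and (F)},
\label{crit}
\end{equation}
and under (N) the system (\ref{second}) is equivalent to (F). The criterion is commonly used in this form, see \cite{BKM} and the survey \cite{M3}.

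It is known that (N) implies (F) when $r$ has simple spectrum, but not in general \cite{F,M1}. Mokhov asked whether, conversely, the condition on the curvatures implies the condition on the connections \cite[sect.~1]{M1}, \cite[sect.~1]{M2}. We know of no earlier answer. In this paper both implications are decided for every algebraic type of the pair $g,\tilde g$.

In sect.~2 we show that the Nijenhuis tensor controls the poles of the curvature of $G_\lambda$. For positive definite metrics this allows us to replace both (N) and (\ref{second}) by the flatness of three further metrics, and three is optimal. In sect.~3 we find all types for which (F) implies (N). They include all pairs with simple spectrum, but there are counterexamples in every indefinite signature with $n\ge3$. In sect.~4 we find all types for which (N) implies (F). For diagonalisable $r$ we also reduce (\ref{second}) to a condition on the multiple eigenvalues. The curvature formulae that we use are derived in the Appendix. All considerations are local.

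\section{Positive definite pencils: five flat metrics}

We write $(x,y)=g_{ij}x^iy^j$ and identify vectors with covectors by means of $g$. Thus $G_\lambda$ is the form $((r+\lambda)\alpha,\beta)$ on covectors and the form
$$
\la x,y\ra_\lambda=((r+\lambda)^{-1}x,y)
$$
on vectors. Its curvature $R_\lambda(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ is determined by
$$
K_\lambda(x,y)=\la R_\lambda(x,y)y,x\ra_\lambda .
$$
Here and below $\nabla$ is the connection of $G_\lambda$. At a fixed point these expressions are rational in $\lambda$, so we may take $\lambda$ complex. All forms are extended bilinearly to complex vectors.

\begin{theorem}
Let $g$ and $\tilde g$ be flat and positive definite, and let $\lambda_1,\lambda_2,\lambda_3$ be distinct positive numbers. Then $A$ and $\tilde A$ are compatible if and only if $G_{\lambda_1},G_{\lambda_2},G_{\lambda_3}$ are flat. For every $n\ge2$, the flatness of $G_{\lambda_1}$ and $G_{\lambda_2}$ alone is not sufficient.
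\end{theorem}

The proof rests on the following identity, valid for any two metrics of any signature:
\begin{equation}
K_\lambda\big((r+\lambda)x,(r+\lambda)y\big)=P(\lambda)-\frac34\big((r+\lambda)^{-1}N(x,y),N(x,y)\big).
\label{key}
\end{equation}
Here $P$ is a polynomial in $\lambda$, depending on $x,y$, of degree at most $3$, and of degree at most $2$ if $g$ is flat. We obtain it from formula (\ref{A3}), due to Micheli, Michor and Mumford \cite{MMM}.

\proofof{1}

Extend $x,y$ to vector fields such that the forms $\alpha=(x,\cdot)$ and $\beta=(y,\cdot)$ are closed. Apply (\ref{A3}) to $G_\lambda$, so that $X=(r+\lambda)x$ and $Y=(r+\lambda)y$. All terms except the last are polynomials in $\lambda$ of degree at most $3$. By the definition of $N$,
$$
[X,Y]=N(x,y)+(r+\lambda)U,\qquad U=[rx,y]+[x,ry]-r[x,y]+\lambda[x,y].
$$
Writing $N=N(x,y)$, we get
$$
\la[X,Y],[X,Y]\ra_\lambda=((r+\lambda)^{-1}N,N)+2(N,U)+((r+\lambda)U,U),
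$$
which gives (\ref{key}). Since $G_\lambda/\lambda\to g$ as $\lambda\to\infty$, the coefficient of $\lambda^3$ in $P$ is the value on $x,y$ of the curvature of $g$.

Suppose now that $g$ and the metrics $G_{\lambda_i}$, $i=0,1,2,3$, are flat, where $\lambda_0=0$. The third divided difference of (\ref{key}) at these four values annihilates $P$ and leaves
$$
\Big(\prod_{i=0}^3(r+\lambda_i)^{-1}N,N\Big)=0.
$$
The operator here is positive definite, so $N=0$. Then $P$ has degree at most $2$ and four zeros, so $P=0$. Thus (N) and (F) hold. The converse is contained in (\ref{crit}).

For the last assertion it is enough to take $n=2$, since constant blocks can be added. Let
$$
G_\lambda=\begin{pmatrix}a&1\\1&b\end{pmatrix},\qquad a=a_0+\lambda a_1,\quad b=b_0+\lambda b_1,
$$
where $a_i,b_i$ depend on $u^1$ only. For $\alpha=du^1$, $\beta=du^2$, the second derivatives enter (\ref{A3}) through $\frac12(a^2b''+a'')$, a cubic in $\lambda$. The flatness of $g,G_0,G_{\lambda_1},G_{\lambda_2}$ prescribes its leading coefficient and its values at $0,\lambda_1,\lambda_2$ as smooth functions of $a_i,b_i,a_i',b_i'$. These data determine the cubic, and division by $a^2$ with remainder determines $b''$ and $a''$. So the four flatness conditions form a system of ordinary differential equations solved for $a_0'',a_1'',b_0'',b_1''$. Take its solution with the initial data
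$$
a_0=b_0=2,\quad a_1=b_1=1,\quad b_0'=1,\quad a_0'=a_1'=b_1'=0.
$$
Near the initial point both metrics are positive definite, and at that point $N(\partial_1,\partial_2)=-\partial_1\ne0$. This proves Theorem 1.

\section{When flatness of the pencil implies compatibility}

We recall the canonical form of a self-adjoint operator, see \cite{LR}. The tangent space is an orthogonal sum of blocks $\mathbb K[t]/(t^k)$ on which $r$ is the multiplication by $\mu+t$. For real $\mu$ we have $\mathbb K=\mathbb R$, and $(a,b)$ is plus or minus the coefficient of $t^{k-1}$ in $ab$. For a nonreal pair $\mu,\bar\mu$ we have $\mathbb K=\mathbb C$, and $(a,b)$ is the real part of this coefficient.

The {\it algebraic type} of the pair at a point consists of the sizes and signs of the blocks, grouped by eigenvalues, with the real eigenvalues taken in increasing order. It is locally constant on an open dense set. A pair {\it of a given type} has this type at every point; its eigenvalues may vary.

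If $r$ is diagonalisable (over $\mathbb C$), let $E_\mu$ be an eigenspace and $H_\mu=E_\mu^\perp$. These spaces are taken real for real $\mu$ and complex otherwise. Call $\mu$ {\it exceptional} if $E_\mu$ contains a nonzero null vector and $H_\mu$ contains a $2$-plane on which the form $((r-\mu)\,\cdot\,,\cdot)$ vanishes identically. This requires $\dim E_\mu\ge2$ and $\dim H_\mu\ge4$.

\begin{theorem}
Condition {\rm (F)} implies compatibility for all pairs of a given algebraic type if and only if one of the following holds:

\medskip

{\rm (a)} $r$ is diagonalisable and has no exceptional eigenvalue;

\medskip

{\rm (b)} $r$ has a single eigenvalue $\mu$, and $r-\mu$ has rank one.
\end{theorem}

Since it suffices to check (N) on a dense set, we obtain a statement in which the type need not be constant.

\begin{corollary}
Compatibility is equivalent to {\rm (F)} if $g$ is definite, or if the spectrum of $r$ is simple on a dense set, or if $n\le2$. For every indefinite signature with $n\ge3$ there are incompatible pairs satisfying {\rm (F)}.
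\end{corollary}

For the last assertion, take a block of size $2$ and $n-2$ blocks of size $1$ with another eigenvalue. The simplest example is
$$
g^{ij}=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
\tilde g^{ij}=\begin{pmatrix}u^3&1&0\\1&0&0\\0&0&2\end{pmatrix},
$$
where $u^3$ is the third coordinate. All $G_\lambda$ are flat, but the coefficient $b^{13}_2=-\frac{2+\lambda}{2(1+\lambda)}$ of $G_\lambda$ is not linear in $\lambda$.

\proofof{2}

Throughout, $s=\mu+\lambda$. The symbol $O(s^k)$ refers to the limit $\lambda\to-\mu$ at a fixed point.

\medskip

{\bf Sufficiency of (a).} Let $\pi_\mu$ be the orthogonal projection onto $E_\mu$. Under (F), the residue of (\ref{key}) at $\lambda=-\mu$ gives
\begin{equation}
(\pi_\mu N(x,y),\pi_\mu N(x,y))=0\qquad\mbox{for all } x,y.
\label{null}
\end{equation}
For sections $x$ of $E_\nu$ and $y$ of $E_\rho$, the definition of $N$ reads
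\begin{equation}
N(x,y)=(r-\nu)(r-\rho)[x,y]+(\nu-\rho)\big(y(\nu)\,x+x(\rho)\,y\big).
\label{eig}
\end{equation}
If $\nu=\mu\ne\rho$, then $\pi_\mu N(x,y)=(\mu-\rho)y(\mu)x$. Choosing $x$ non-null, we see from (\ref{null}) that each eigenvalue $\mu$ is constant along $H_\mu$. The last term of (\ref{eig}) therefore disappears, and $\pi_\mu N=0$ if and only if $H_\mu$ is involutive.

If $E_\mu$ has no nonzero null vector, then $\pi_\mu N=0$ by (\ref{null}). Otherwise we examine one more pole, by a calculation in the spirit of O'Neill's formulae \cite{ON}. Let $v$ be a section of $E=E_\mu$ and $y$ a section of $H=H_\mu$. The spaces $E$ and $H$ are orthogonal for $\la\,,\ra_\lambda$. This metric equals $(\,,)/s$ on $E$ and is regular at $s=0$ on $H$, and $s$ is constant along $H$. The Koszul formula therefore shows the following, for sections of $E$ or $H$ independent of $\lambda$:

\medskip

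(i) $\la\nabla_{x_1}x_2,x_3\ra_\lambda$ is always $O(s^{-2})$. If some $x_i$ lies in $H$, it has the form $f/s+\mbox{regular}$, with $f$ independent of $\lambda$.

(ii) The covector $\la\nabla_yy,\cdot\ra_\lambda$ is regular. So the components of $\nabla_yy$ in $E$ and $H$ are $O(s)$ and $O(1)$, respectively.

(iii) On $H$, both $\la\nabla_vy,\cdot\ra_\lambda$ and $\la\nabla_yv,\cdot\ra_\lambda$ equal $-\Omega y/(2s)+O(1)$. Here $\Omega$ is the skew-symmetric operator on $H$ defined by $(\Omega y,y')=([y,y'],v)$.

\medskip

\noindent Put $X=v$, $Y=y$ in (\ref{A1}). By (i) and (ii), every term other than $\la\nabla_vy,\nabla_yv\ra_\lambda$ is $O(s^{-1})$, and so is the contribution of $E$ to this term. By (iii),
$$
K_\lambda(v,y)=\frac{((r-\mu)\Omega y,\Omega y)}{4s^2}+O(s^{-1}).
$$
Hence the form $((r-\mu)\,\cdot\,,\cdot)$ vanishes on the image of $\Omega$. As $\mu$ is not exceptional, the rank of $\Omega$ is less than $2$. This rank is even, so $\Omega=0$. Since $v$ was arbitrary, $H$ is involutive. Thus $\pi_\mu N=0$ for every $\mu$.

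\medskip

{\bf Sufficiency of (b).} Here $r=\mu+\varepsilon\,z\otimes\zeta$, where $\varepsilon=\pm1$, $z\ne0$ is a real null vector field and $\zeta=(z,\cdot)$. Hence
$$
\la\,,\ra_\lambda=\frac{(\,,)}{s}-\frac{\varepsilon\zeta^2}{s^2},\qquad
G_\lambda(\alpha,\beta)=s(\alpha,\beta)+\varepsilon\,\alpha(z)\beta(z).
$$
Choose coordinates in which the first derivatives of $g$ vanish at the given point. Let $x,y$ be real constant vectors with $\zeta(x)=0$, $\zeta(y)=1$ at that point, and write $\mu_x=d\mu(x)$. At this point the covectors in (\ref{A2}) have the form $\Gamma=s^{-2}\Gamma'+s^{-3}\Gamma''$, where
$$
\Gamma''(x,x)=0,\qquad\Gamma''(x,y)=\varepsilon\mu_x\zeta,\qquad\Gamma''(y,y)=\varepsilon(2\mu_y\zeta-d\mu),
$$
$$
\Gamma'(x,x)=\tfrac12(x,x)\,d\mu-\mu_x\,x-\varepsilon(\partial_xz,x)\,\zeta,
$$
and the value of $\Gamma'(x,y)$ on $z$ is
$$
\gamma=\tfrac12\big((x,y)\mu_z-\mu_x-\varepsilon\,d\zeta(x,z)\big).
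$$
The terms of (\ref{A2}) with second derivatives give $3\varepsilon\mu_x^2s^{-4}+O(s^{-3})$, and
$$
G_\lambda(\Gamma(x,y),\Gamma(x,y))=\varepsilon(2\mu_x\gamma+\gamma^2)s^{-4}+O(s^{-3}).
$$
The last term of (\ref{A2}) is $\frac12(x,x)\mu_z^2s^{-5}+O(s^{-4})$. So (F) gives $(x,x)\mu_z=0$ for all $x\in z^\perp$. If $n\ge3$, this means $\mu_z=0$. If $n=2$, then $x$ is proportional to $z$ at our point, so $(x,x)=(\partial_xz,x)=0$. In both cases the last term of (\ref{A2}) becomes
$$
\varepsilon\big(\tfrac12(x,x)(d\mu,d\mu)-\mu_x^2\big)s^{-4}+O(s^{-3}).
$$
Adding the coefficients of $s^{-4}$, we obtain
$$
(\gamma+\mu_x)^2+\mu_x^2+\tfrac12(x,x)(d\mu,d\mu)=0\qquad\mbox{for all }x\in z^\perp .
$$
The choice $x=z$ gives $\mu_z=0$ for $n=2$ as well. We may therefore choose $x=\mathrm{grad}\,\mu$, which gives $(d\mu,d\mu)=0$. Then $\mu_x=\gamma=0$, and so $d\zeta(x,z)=0$, for all $x\in z^\perp$. Finally, for a section $x$ of $z^\perp$ we have $rx=\mu x$, whence
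$$
N(x,y)=\zeta(y)\big((d\zeta(x,z)-\varepsilon\mu_x)\,z-\varepsilon\mu_z\,x\big)=0.
$$
Since $N$ is skew-symmetric and $z^\perp$ has codimension one, $N=0$.

\medskip

{\bf Necessity.} Fix a vector space with a constant form $(\,,)$ and a constant invertible operator $r_0$ of a type other than (a), (b). Put $h_\lambda=((r_0+\lambda)^{-1}\cdot\,,\cdot)$. For a vector $p$ let $u_p=(p,u)$ be the corresponding linear function. We construct a pair of the same type, with the same constant eigenvalues, such that all $G_\lambda$ are flat and $N\ne0$. The metric $g=\lim G_\lambda/\lambda$ is then flat too.

We use metrics of the classical plane wave kind. Let $z$ be a null eigenvector of $r_0$ with eigenvalue $\mu$, real if $\mu$ is real, and let $\zeta=du_z$. Let $Z$ be the span of $z,\bar z$; it is totally null. Add to $h_\lambda$ a term $2\zeta\theta$, and its conjugate if $\mu$ is nonreal, where the $1$-form $\theta$ vanishes on $Z$ and is invariant under translations along $Z$. Then the covectors $\Gamma$ in (\ref{A2}) vanish on $Z$. On such covectors the inverse metric is still $((r_0+\lambda)\,\cdot\,,\cdot)$, with $\zeta,\bar\zeta$ in its kernel. So $\Gamma$ may be computed modulo $\zeta,\bar\zeta$. We need two instances.

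For real $\mu$ take $h_\lambda+2\zeta\sigma+F\zeta^2$, where the $1$-form $\sigma$ has linear coefficients. Every $2$-plane has a basis $x,y$ with $\zeta(x)=0$. For such a basis $\Gamma(x,x)\equiv0$ and $\Gamma(x,y)\equiv\frac12\zeta(y)\,\iota_xd\sigma$, so
\begin{equation}
K(x,y)=\zeta(y)^2\Big(\tfrac14\big((r_0+\lambda)\iota_xd\sigma,\iota_xd\sigma\big)-\tfrac12\partial_x^2F\Big).
\label{real}
\end{equation}
For nonreal $\mu$ take $h_\lambda+2f\zeta\bar\zeta+F\zeta^2+\bar F\bar\zeta^2$, where $f$ is real and linear and $F$ is a polynomial in $\bar u_z$. Then $\Gamma(x,y)\equiv-\frac12(\zeta(x)\bar\zeta(y)+\bar\zeta(x)\zeta(y))\,df$, so
\begin{equation}
K(x,y)=\big(\zeta(x)\bar\zeta(y)-\bar\zeta(x)\zeta(y)\big)^2\Big(\tfrac14\big((r_0+\lambda)df,df\big)-\mathrm{Re}\,F''\Big).
\label{complex}
\end{equation}

{\it Case 1: $r_0$ has a block of size $k\ge2$.} Let $z$ be the eigenvector of this block; it is null. On the block, $z\otimes\zeta$ is proportional to $(r_0-\mu)^{k-1}$, so adding a small multiple of it does not change the type. We work near $u=0$.

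If $\mu$ is nonreal, put $r=r_0+\bar u_z\,z\otimes\zeta+u_z\,\bar z\otimes\bar\zeta$. Then (\ref{complex}) applies with $f=0$, $F=-\bar u_z/s^2$, and all $G_\lambda$ are flat. However,
$$
N=(\bar\mu-\mu)(\bar\zeta\wedge\zeta)\otimes(z+\bar z)\ne0.
$$

If $\mu$ is real and there is $p\in z^\perp$ with $(r_0-\mu)p\notin\mathbb Rz$, put $r=r_0+u_p\,z\otimes\zeta$. Then (\ref{real}) applies with $\sigma=0$, $F=-u_p/s^2$, and all $G_\lambda$ are flat. However,
$$
N=\big((r_0-\mu)p\wedge\zeta\big)\otimes z\ne0.
$$

If there is no such $p$, then $k\le3$ and $r_0=\mu$ on the orthogonal complement of the block. The value $k=2$ gives type (b), so $k=3$. Keep the complement constant. On the block take coordinates $u,v,w$ with $v>0$, and put
$$
(\,,)=\pm(2\,du\,dw+dv^2),\qquad r=\mu+\sqrt v\,(\partial_v\otimes du+\partial_w\otimes dv).
$$
With $w'=w-\frac{2}{3s}v^{3/2}$ we get $\pm s\la\,,\ra_\lambda=2\,du\,dw'+dv^2+s^{-2}v\,du^2$. This is again a constant metric plus $F\zeta^2$ with $F$ linear, so it is flat by (\ref{real}). However, $N(\partial_u,\partial_v)=\partial_w$.

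\medskip

{\it Case 2: $r_0$ is diagonalisable and $\mu$ is exceptional.} Let $z\in E_\mu$ be a nonzero null vector. For a form $\theta$ as above, independent of $\lambda$, put $\Phi=1+z\otimes\theta$, adding $\bar z\otimes\bar\theta$ if $\mu$ is nonreal. The metric $(\Phi\,\cdot\,,\Phi\,\cdot)$ and the operator $r=\Phi^{-1}r_0\Phi$ form a pair of the given type. For this pair, $\la\,,\ra_\lambda$ is $h_\lambda+2\zeta\theta/s$, plus the conjugate term if $\mu$ is nonreal.

The new distribution $H_\mu$ is spanned by the fields $\Phi^{-1}x$ with constant $x$ in the original $H_\mu$, and
$$
\pi_\mu[\Phi^{-1}x,\Phi^{-1}y]=-d\theta(x,y)\,z.
$$
By (\ref{eig}), $N\ne0$ as soon as $d\theta$ does not vanish on the original $H_\mu$. It remains to choose $\theta$.

For real $\mu$ let $p,q$ span a plane in $H_\mu$ on which $((r_0-\mu)\,\cdot\,,\cdot)$ vanishes. Put
$$
\omega=du_p\wedge du_q,\qquad\theta=u_p\,du_q+\tfrac18(\iota_u\omega,\iota_u\omega)\,\zeta.
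$$
In (\ref{real}) we have $d\sigma=\omega/s$ and $F=(\iota_u\omega,\iota_u\omega)/(4s)$. Since $\iota_x\omega$ lies in the chosen plane, $((r_0+\lambda)\iota_x\omega,\iota_x\omega)=s(\iota_x\omega,\iota_x\omega)$, and so $K=0$. On $H_\mu$ we have $d\theta=\omega\ne0$.

For nonreal $\mu$ the complex form $((r_0-\mu)\,\cdot\,,\cdot)$ on $H_\mu$ is nondegenerate, $\dim H_\mu\ge4$, and $\bar z\in H_\mu$ is null for it. So the form vanishes on some plane spanned by $\bar z$ and a vector $q\in H_\mu$. In particular $(q,z)=(q,\bar z)=0$. Put
$$
\theta=u_q\bar\zeta+\tfrac12\kappa\,\bar u_z^2\,\zeta,\qquad\kappa\in\mathbb C.
$$
In (\ref{complex}) we have $f=2\,\mathrm{Re}(u_q/s)$ and $F=\kappa\bar u_z^2/s$. With $\bar s=\bar\mu+\lambda$, flatness becomes
$$
\frac{(q,q)}{s}+\frac{(\bar q,\bar q)}{\bar s}+\frac{2((r_0+\lambda)q,\bar q)}{s\bar s}=\frac{4\kappa}{s}+\frac{4\bar\kappa}{\bar s}.
$$
The left-hand side is a real rational function of $\lambda$ which vanishes at infinity and has at most simple poles, at $-\mu$ and $-\bar\mu$. So the equation holds for a suitable constant $\kappa$. On $H_\mu$ we have $d\theta=du_q\wedge\bar\zeta\ne0$. This proves Theorem 2.

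\medskip

{\bf Remark.} Mokhov posed his question for metrics of arbitrary curvature, with (F) replaced by the condition that the tensor $R^{ij}_{kl}$ of $G_\lambda$ equals $\tilde R^{ij}_{kl}+\lambda R^{ij}_{kl}$. This condition implies (N) for exactly the same types (a), (b). Indeed, up to sign, $K_\lambda(x,y)$ is the contraction of that tensor with $x$, $y$, $\la x,\cdot\ra_\lambda$, $\la y,\cdot\ra_\lambda$. So the left-hand side of (\ref{key}) is a polynomial, $K_\lambda(v,y)=O(s^{-1})$ in case (a), and $K_\lambda(x,y)=O(s^{-3})$ in case (b). The proof of sufficiency used nothing more, and the flat counterexamples remain valid.

\section{When the Nijenhuis condition implies compatibility}

In this section $g$ and $\tilde g$ are flat. An operator is {\it nonderogatory} (or $\mathrm{gl}$-regular) if each of its eigenvalues has only one Jordan block.

\begin{theorem}
Condition {\rm (N)} implies compatibility for all pairs of a given algebraic type if and only if $r$ is nonderogatory. For pairs of variable type, {\rm (N)} implies compatibility whenever $r$ is nonderogatory on a dense set.
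\end{theorem}

\begin{theorem}
Let $r$ be diagonalisable and of constant type. Then $A$ and $\tilde A$ are compatible if and only if {\rm (N)} holds, $(d\mu,d\mu)=0$ for every double eigenvalue $\mu$, and $d\mu=0$ for every eigenvalue of higher multiplicity. In particular, for definite $g$ compatibility means that $N=0$ and all multiple eigenvalues are locally constant.
\end{theorem}

Both proofs use the commutativity condition (\ref{comm}) below. It goes back to Dubrovin \cite{D}. Its equivalence to compatibility under (N), and the self-adjointness of the operators involved, were proved by David and Strachan \cite[sect.~4]{DS}. We rederive these facts to fix the notation. The sufficiency in Theorem 3 is a short step from them, and the main point is the converse. It extends Mokhov's conformally related counterexamples \cite{M1,M2} to every derogatory type. Pairs that are diagonal in a common coordinate system were studied by Gagonov and Mokhov \cite{GM}. Theorem 4 does not assume that such coordinates exist, and we claim no novelty for it when they do.

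\proofof{3}

Assume (N) and use flat coordinates of $g$. Define operators $B^j$ by $(B^jv)^i=\tilde b^{ij}_kv^k$, and put $B_x=g_{jk}x^kB^j$. Since $b^{ij}_k=0$, the theorem of Mokhov quoted in sect.~1 says that the Christoffel symbols of $G_\lambda$ are
$$
\Gamma^j(v,w)=-\la v,B^jw\ra_\lambda .
$$
They are symmetric for all $\lambda$. Hence the $B^j$ are self-adjoint with respect to $g$ and commute with $r$. The relation $\partial_k\tilde g^{ij}=\tilde b^{ij}_k+\tilde b^{ji}_k$ reads $((\partial_vr)x,y)=(B_xy,v)+(B_yx,v)$. Solving it, we recover the formula of \cite{F} for $\tilde b^{ij}_k$:
\begin{equation}
2(B_xy,v)=((\partial_vr)x,y)+((\partial_yr)x,v)-((\partial_xr)y,v).
\label{B}
\end{equation}
We have $\nabla_v(G_\lambda du^j)=B^jv$. So for constant $v,w$, the $i$-th component of
$$
R_\lambda(v,w)G_\lambda du^j=\nabla_v(B^jw)-\nabla_w(B^jv)
$$
equals $-\la v,[B^i,B^j]w\ra_\lambda$ plus a term independent of $\lambda$. The flatness of $G_0$ determines this term, and we obtain
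\begin{equation}
\la R_\lambda(v,w)(r+\lambda)y,(r+\lambda)x\ra_\lambda=\lambda\big(r^{-1}(r+\lambda)^{-1}v,[B_x,B_y]w\big).
\label{RB}
\end{equation}
Thus under (N) compatibility is equivalent to
\begin{equation}
[B_x,B_y]=0\qquad\mbox{for all }x,y.
\label{comm}
\end{equation}
Operators commuting with a nonderogatory $r$ are polynomials in $r$. So (\ref{comm}) holds on the closure of the set where $r$ is nonderogatory.

Conversely, let an eigenvalue $\mu\ne0$ have blocks of sizes $k=k_1\ge\dots\ge k_m$, where $m\ge2$. The blocks of the other eigenvalues can be added as a constant direct factor, so we omit them. Put
$$
\mathcal A=\mathbb K[t]/(t^k),\qquad V=\bigoplus_{i=1}^m\mathbb K[t]/(t^{k_i}),\qquad
Q(x,y)=\sum_{i=1}^m\varepsilon_it^{k-k_i}x_iy_i,
$$
with $\varepsilon_1=1$ and $\varepsilon_i=\pm1$. Then $V$ is an $\mathcal A$-module with the standard generators $e_1,\dots,e_m$, and $Q$ is a well-defined $\mathcal A$-bilinear form with values in $\mathcal A$. Let $\ell:\mathcal A\to\mathbb R$ be plus or minus the real part of the coefficient of $t^{k-1}$. With suitable signs, the constant metric $(x,y)=\ell(Q(x,y))$ and the multiplication by $\mu+t$ have the prescribed type.

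For $u\in V$ near $e_1$, let $r$ be the multiplication by
$$
\phi(u)=(\mu+t)\,Q(u,u)^2\in\mathcal A.
$$
Since $\phi(u)$ is close to $\mu+t$, the sizes and signs of the blocks are unchanged. The differential
$$
d\phi(x)=Q(\xi,x),\qquad\xi=4(\mu+t)Q(u,u)\,u,
$$
is $\mathcal A$-linear. Therefore
$$
N(x,y)=d\phi(\phi x)\,y-d\phi(\phi y)\,x-\phi\,d\phi(x)\,y+\phi\,d\phi(y)\,x=0.
$$
The inversion $\hat u=u/Q(u,u)$ satisfies $Q(d\hat u,d\hat u)=Q(du,du)/Q(u,u)^2$. Hence the second metric
$$
\ell\big(\phi^{-1}Q(du,du)\big)=\ell\big((\mu+t)^{-1}Q(d\hat u,d\hat u)\big)
$$
is constant in the coordinates $\hat u$, and so it is flat. Formula (\ref{B}) gives
$$
2B_xy=Q(x,y)\,\xi+Q(\xi,y)\,x-Q(\xi,x)\,y.
$$
At $u=e_1$, with $c=2(\mu+t)$, we find $B_{e_1}e_1=ce_1$, $B_{e_1}e_2=-ce_2$ and $B_{e_2}e_1=ce_2$. Thus $[B_{e_1},B_{e_2}]e_1=-2c^2e_2$. This is nonzero because $c$ is invertible, so (\ref{comm}) fails. This proves Theorem 3.

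\proofof{4}

By (\ref{crit}) we may assume (N). Evaluate (\ref{RB}) on eigenvectors. Since $B_x,B_y$ commute with $r$, the result is zero unless $v,w$ lie in one eigenspace. By the pair symmetry of the curvature tensor the same holds for $x,y$, and by the Bianchi identity the result is zero unless the two eigenspaces coincide. So (F) holds if and only if $(x,[B_x,B_y]y)=0$ for all $x,y\in E_\mu$ and every multiple eigenvalue $\mu$.

By (\ref{eig}), the vector $\xi=\mathrm{grad}\,\mu$ lies in $E_\mu$. For $x,y\in E_\mu$ we have $((\partial_vr)x,y)=(\xi,v)(x,y)$, so (\ref{B}) gives
$$
2B_xy=(x,y)\,\xi+\eta,\qquad\eta=(\xi,y)\,x-(\xi,x)\,y.
$$
Consequently
\begin{equation}
4(x,[B_x,B_y]y)=\Delta\,(\xi,\xi)+(\eta,\eta),\qquad\Delta=(x,x)(y,y)-(x,y)^2.
\label{last}
\end{equation}
If $\dim E_\mu=2$, then $(\eta,\eta)=\Delta\,(\xi,\xi)$, and (\ref{last}) vanishes identically exactly when $(\xi,\xi)=0$.

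Let $\dim E_\mu\ge3$. If $(\xi,\xi)\ne0$, we can choose $x,y\perp\xi$ with $\Delta\ne0$. If $\xi$ is null and nonzero, we can choose a non-null $x\perp\xi$ and $y$ with $(\xi,y)=1$. In both cases (\ref{last}) is nonzero. So it vanishes identically exactly when $\xi=0$. This proves Theorem 4.

\section{Appendix: formulae for the curvature}

Let $h=\la\,,\ra$ be a metric of any signature, $G$ its inverse, and $K(X,Y)=\la R(X,Y)Y,X\ra$. Since the connection preserves $h$,
\begin{equation}
\begin{split}
K(X,Y)={}&X\la\nabla_YY,X\ra-Y\la\nabla_XY,X\ra-\la\nabla_{[X,Y]}Y,X\ra\\
&+\la\nabla_XY,\nabla_YX\ra-\la\nabla_XX,\nabla_YY\ra .
\end{split}
\label{A1}
\end{equation}
For vector fields $x,y$ with constant components, introduce the covectors
$$
\Gamma(x,y)=\la\nabla_xy,\cdot\ra=\tfrac12\big(\partial_xh(y,\cdot)+\partial_yh(x,\cdot)-d(h(x,y))\big).
$$
Then (\ref{A1}) becomes
\begin{equation}
\begin{split}
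K(x,y)={}&\partial_x\partial_yh(x,y)-\tfrac12\partial_x^2h(y,y)-\tfrac12\partial_y^2h(x,x)\\
&+G(\Gamma(x,y),\Gamma(x,y))-G(\Gamma(x,x),\Gamma(y,y)).
\end{split}
\label{A2}
\end{equation}
Now let $X=G\alpha$ and $Y=G\beta$, where $\alpha,\beta$ are closed $1$-forms. Put $a=G(\alpha,\alpha)$, $b=G(\beta,\beta)$, $c=G(\alpha,\beta)$ and $W=[X,Y]$. The operators $\nabla X$ and $\nabla Y$ are self-adjoint, so
$$
2\nabla_XX=G\,da,\quad2\nabla_YY=G\,db,\quad2\nabla_XY=G\,dc+W,\quad2\nabla_YX=G\,dc-W,
$$
and $\la\nabla_WY,X\ra=\la\nabla_XY,W\ra$. Also $\la\nabla_XY,X\ra=Xc-\frac12Ya$. Substitution into (\ref{A1}) gives the formula of \cite{MMM}:
\begin{equation}
\begin{split}
K(X,Y)={}&\tfrac12\big(XXb+YYa-XYc-YXc\big)\\
&+\tfrac14\big(G(dc,dc)-G(da,db)\big)-\tfrac34\la[X,Y],[X,Y]\ra .
\end{split}
\label{A3}
\end{equation}

\end{document}
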